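\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bom}{\bar\omega_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ft}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
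\newcommand{\noi}{\noindent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Def}{def}

\begin{document}

\title[The critical point of focusing Gibbs measures]
{The critical point of weakly interacting focusing Gibbs measures with harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we locate the phase transition of the frequency-truncated focusing Gibbs measures with harmonic potential and mass-critical nonlinearity, on the line and, for radial functions, in every higher dimension. Greco and Wang (2026) determined the critical coupling up to unspecified multiplicative constants. We find the sharp constant, show that the endpoint belongs to the weak coupling regime, and compute the lower order corrections to the critical point, for mass cut-offs of arbitrary growth. We also prove that every weak limit, including those at the critical point, is a mixture of the conditioned Gaussian measure and the Dirac mass at zero, and that all such mixtures occur. Finally, we obtain the sharp threshold for all other energy-subcritical powers.
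\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing Gibbs measure
\begin{align}\label{formal}
d\rho(u)=\cZ^{-1}\ind_{\{|\int_{\R^d}:|u|^2:\,dx|\le K\}}\exp\bigg(\frac{\ld}{p}\int_{\R^d}|u|^pdx\bigg)d\mu(u),
\end{align}
where $\ld>0$, $p>2$, and $\mu$ is the Gaussian measure with covariance $(-\Delta+|x|^2)^{-1}$. It describes the statistical equilibrium of the nonlinear Schr\"odinger equation in a harmonic trap. When $d\ge2$, all fields are assumed to be radial.

We first recall the situation on the circle, without a trap. There, focusing Gibbs measures with a mass cut-off go back to Lebowitz, Rose, and Speer \cite{LRS} and Bourgain \cite{BO94}. For the mass-critical power, the threshold for normalizability is the mass of the ground state, and Oh, Sosoe, and Tolomeo \cite{OST2} showed that the threshold itself is admissible. The rate of divergence above the threshold was found in \cite{GLLOW}, and the tails of the potential energy at the threshold were recently computed by Zhang, Zhao, and Zong \cite{ZZZ}.

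In the harmonic trap, the mass is almost surely infinite and has to be Wick ordered. After the works of Burq, Thomann, and Tzvetkov \cite{BTT} and Deng \cite{D1}, it was proved by Robert, Seong, Tolomeo, and Wang \cite{RSTW} that \eqref{formal} is normalizable exactly when $p<p^*:=2+\frac4d$. For $p=p^*$, one may instead truncate the field to the modes $n\le N$ and let $\ld=\ld_N$ and $K=K_N$ depend on $N$. Brydges and Slade \cite{BS} proposed this procedure for the $\Phi^4_2$-model and asked for a critical point between weak and strong coupling. Greco, Oh, Tao, and Tolomeo \cite{GOTT} found its order of magnitude for log-correlated fields on the torus. For \eqref{formal}, the analogous result is due to Greco and Wang \cite{GW}, and this is the closest earlier work. They proved that there are constants $0<\ld_*\le\ld^*$ such that the truncated measures converge in total variation if $\ld_N\le\ld_*(K_N+\log N)^{-2/d}$, and fail to do so if $\ld_N\ge\ld^*(K_N+\log N)^{-2/d}$. Their argument needs $\ld_*$ small and $\ld^*$ large. It leaves open whether the transition is sharp, where it takes place, and whether a new measure appears in between. We answer these three questions.

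\subsection{Harmonic operator and ground state}
Let $\cL=-\Delta+|x|^2$ act on $L^2(\R)$ if $d=1$ and on $L^2_{\rm rad}(\R^d)$ if $d\ge2$. It has an orthonormal basis $\{h_n\}_{n\ge0}$ of real eigenfunctions, with eigenvalues
\[
\nu_n^2=d+an,\qquad a:=\begin{cases}2,&d=1,\\4,&d\ge2.\end{cases}
\]
We write $\bP_N$ for the orthogonal projection onto $E_N={\rm span}_\C\{h_0,\dots,h_N\}$, and $\cH^s$ for the space with norm $\|\cL^{s/2}u\|_{L^2}$. We abbreviate $\|\cdot\|_{L^r(\R^d)}$ to $\|\cdot\|_r$.

Let $p=p^*$, and let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^{p-1}$; see \cite{Weinstein,Kwong,Frank}. Then $Q(x)=f(|x|)$, where $f$ is even and real analytic, and $f'(r)/f(r)\to-1$ as $r\to+\infty$. Besides the mass of $Q$, two constants enter our result:
\[
v:=\frac{\||x|Q\|_2^2}{\|Q\|_2^2},\qquad
\tau:=\sup\big\{t>0: f\text{ extends holomorphically to }|\im r|<t\big\}.
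\]
Lemma \ref{LEM:decay} shows that $0<\tau<\infty$. When $d=1$, we have $Q(x)=3^{1/4}\cosh^{-1/2}(2x)$, $\|Q\|_2^2=\frac{\sqrt3\pi}{2}$, and $\tau=\frac\pi4$.

We use the following stability estimate of Carlen, Frank, and Lieb \cite[Section 5]{CFL}, written in homogeneous and rescaled form; see also \cite[Section 6]{Frank}.

\begin{proposition}\label{PROP:CFL}
Let $p=p^*$ and $S:=\|Q\|_p^{p-2}$. There is $c>0$ such that every real-valued $U\in H^1(\R^d)$ satisfies
\[
\Def(U):=\|\nabla U\|_2^2+\|U\|_2^2-S\|U\|_p^2\ge c\inf_{z\in\R,\ y\in\R^d}\|U-zQ(\cdot-y)\|_{H^1}^2 .
\]
\end{proposition}

\subsection{Truncated measures and main results}
As in \cite{GW}, $\mu$ is the law of $\sum_{n\ge0}\nu_n^{-1}g_nh_n$, where the $g_n$ are independent standard complex Gaussians, $\E|g_n|^2=1$.\footnote{The formal density of $\mu$ is thus $\exp(-\|u\|_{\cH^1}^2)$. For the convention $\E|g_n|^2=2$, replace $(\ld_N,K_N)$ by $(2^{p/2}\ld_N,K_N/2)$ in the conditions below.} We have
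\[
\int_{\R^d}:\!|\bP_Nu|^2\!:dx=\|\bP_Nu\|_2^2-\sigma_N,\qquad \sigma_N:=\sum_{n=0}^N\nu_n^{-2}=\frac{\log N}{a}+O(1),
\]
and this quantity converges in $L^2(\mu)$ to a limit $\int:\!|u|^2\!:dx$.

Throughout the paper, $\{K_N\}_{N\ge1}$ is a non-decreasing sequence of positive numbers with limit $K\in(0,\infty]$, and $\{\ld_N\}_{N\ge1}$ is a sequence of positive numbers tending to $0$. Set
\[
\Omega_N:=\Big\{\big|\|\bP_Nu\|_2^2-\sigma_N\big|\le K_N\Big\},\qquad
\Omega_\infty:=\Big\{\Big|\int:\!|u|^2\!:dx\Big|\le K\Big\},\qquad
\mu_K:=\mu(\,\cdot\mid\Omega_\infty).
\]
With $V_\ld(u):=\frac\ld p\|\bP_Nu\|_p^p$, the partition function and the truncated Gibbs measure are
\[
\cZ_N(\ld):=\int_{\Omega_N}e^{V_\ld}d\mu,\qquad d\rho_N:=\cZ_N(\ld_N)^{-1}\ind_{\Omega_N}e^{V_{\ld_N}}d\mu .
\]

For $p=p^*$, the transition is best described by comparing the largest mass allowed by the cut-off with the mass of the soliton at coupling $\ld$:
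\[
M_N:=K_N+\sigma_N,\qquad m(\ld):=(2/\ld)^{d/2}\|Q\|_2^2 .
\]
For large $N$, define
\begin{align}\label{RAB}
R_N:=\frac{\log\min(M_N,N^2)}{2\tau},\qquad A_N:=\frac{1+2\log R_N}{a},\qquad B_N:=\frac{vM_NR_N^4}{\nu_N^4},
\end{align}
and
\begin{align}\label{Gamma}
\Gamma_N(\ld):=\frac{M_N-m(\ld)-A_N-B_N}{1+B_N}.
\end{align}
Note that $\Gamma_N$ is increasing in $\ld$, that $A_N\to\infty$, and that $A_N+B_N=o(M_N)$. Our main result says that the critical point is the zero of $\Gamma_N$.

\begin{theorem}\label{THM:1}
Let $d\ge1$ and $p=p^*$.

\smallskip\noi
\textup{(i) (weak coupling regime).} If $\limsup_{N\to\infty}\Gamma_N(\ld_N)<0$, then
\begin{align}\label{L1}
\ind_{\Omega_N}e^{V_{\ld_N}}\longrightarrow\ind_{\Omega_\infty}\quad\text{in }L^1(\mu).
\end{align}
In particular, $\rho_N\to\mu_K$ in total variation.

\smallskip\noi
\textup{(ii) (strong coupling regime).} If $\liminf_{N\to\infty}\Gamma_N(\ld_N)>0$, then $\cZ_N(\ld_N)\to\infty$, and no subsequence of $\{\rho_N\}$ converges in total variation. If $\Gamma_N(\ld_N)\to\Gamma\in(0,\infty)$, then
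\begin{align}\label{rate}
\log\cZ_N(\ld_N)=(\Gamma+o(1))(1+B_N)\frac{aN}{R_N^2}.
\end{align}
\end{theorem}

If $K_N=o(N^2/\log^4N)$, then $B_N\to0$, and the critical soliton mass is determined up to an additive $o(1)$:
\[
m(\ld_N)=M_N-\frac2a\log\log M_N-\frac{1-2\log(2\tau)}{a}+o(1).
\]
For example, if $d=1$ and $K_N\equiv K$, the transition takes place at
\[
\pi\sqrt{\frac{3}{2\ld_N}}=\frac12\log N-\log\log\log N+K+\log\pi+\frac{\gamma_{\rm E}-1}{2}+o(1),
\]
where $\gamma_{\rm E}$ is Euler's constant. The leading term alone closes the gap in \cite{GW}, endpoint included.

\begin{corollary}\label{COR:1}
Let $p=p^*$, $\ld_c:=2\|Q\|_2^{4/d}$, and $1\le r<\infty$. If
\[
r\ld_N\le\ld_c(K_N+\sigma_N)^{-2/d}
\]
for all large $N$, then \eqref{L1} holds in $L^r(\mu)$. If $\liminf r\ld_N(K_N+\sigma_N)^{2/d}>\ld_c$, then the $L^r(\mu)$-norm of $\ind_{\Omega_N}e^{V_{\ld_N}}$ tends to infinity.
\end{corollary}

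In particular, the constant $\ld_*$ in the $L^r$-statement of \cite{GW} must be allowed to depend on $r$.

The next theorem makes no assumption on $\Gamma_N(\ld_N)$. It therefore covers the critical window $\Gamma_N(\ld_N)\to0$. We write $\delta_0$ for the Dirac mass at $u=0$.

\begin{theorem}\label{THM:2}
Let $d\ge1$, $p=p^*$, $0<s<\frac13$, and $\theta_N:=\mu(\Omega_\infty)/\cZ_N(\ld_N)$.

\smallskip\noi
\textup{(i)} If a subsequence of $\{\rho_N\}$ converges weakly on $\cH^{-s}$, then its limit is $\theta\mu_K+(1-\theta)\delta_0$, where $\theta\in[0,1]$ is the limit of $\theta_N$ along that subsequence.

\smallskip\noi
\textup{(ii)} If $K_N=O(N^{s/5})$ and $\theta_N\to\theta$, then $\rho_N\to\theta\mu_K+(1-\theta)\delta_0$ weakly on $\cH^{-s}$. Every $\theta\in[0,1]$ is obtained for some choice of $\{\ld_N\}$.
\end{theorem}

Thus two phases can coexist at the critical point, but no tuning of $\ld_N$ and $K_N$ produces an interacting measure on $\cH^{-s}$. Inside the critical window, we identify the weight $\theta$ only through the partition function.

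Our method also gives the threshold for the other powers. Let $2^*=\infty$ if $d\le2$ and $2^*=\frac{2d}{d-2}$ otherwise. For $2<p<p^*$ and $p^*<p<2^*$ respectively, set
\[
C_-:=\sup_{u\in\cH^1}\frac{\|u\|_p^p}{\|u\|_{\cH^1}^2\|u\|_2^{p-2}},\qquad
C_+:=\sup_{u\in L^2,\ {\rm supp}\,\ft u\subset\{|\xi|\le1\}}\frac{\|u\|_p^p}{\|\nabla u\|_2^2\|u\|_2^{p-2}},
\]
with $u\ne0$ radial if $d\ge2$. Both are finite by the Gagliardo--Nirenberg--Sobolev (GNS) inequality.

\begin{theorem}\label{THM:3}
Let $d\ge1$, $2<p<2^*$, $p\ne p^*$, and
\[
\ld_N^c:=\begin{cases}pC_-^{-1}K_N^{1-\frac p2},&p<p^*,\\[1mm]
pC_+^{-1}M_N^{1-\frac p2}(aN)^{1-\frac{d(p-2)}4},&p>p^*.\end{cases}
\]
If $\limsup\ld_N/\ld_N^c<1$, then \eqref{L1} holds. If $\liminf\ld_N/\ld_N^c>1$, then $\cZ_N(\ld_N)\to\infty$, and no subsequence of $\{\rho_N\}$ converges in total variation.
\end{theorem}

Variational problems over band-limited functions appeared earlier in the divergence rates on the torus \cite{OST,GLLOW}.

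Let us comment on the proofs. In contrast to \cite{GW}, we do not use the Bou\'e--Dupuis formula. We tilt $\mu$ by a chemical potential $\om$ and show that $\log\cZ_N$ is governed by the maximum of a function of the single variable $\om$. The lower bound shifts the tilted measure by a soliton of width $\om^{-1/2}$. This is a sharp form of the idea, used in \cite{TW,OST,RSTW,GW}, of trading mass of the Gaussian field for a concentrated profile; the same competition for mass governs the tail estimates in \cite{ZZZ}. The upper bound rests on a chi-square type estimate for Gaussian vectors in $L^p$ (Lemma \ref{LEM:chi}), which replaces the coordinates near the soliton manifold used in \cite{OST2,ZZZ}. In \eqref{RAB}, $A_N$ accounts for the Gaussian background and $B_N$ for the trap. The number $R_N$ is the ratio between the cut-off frequency and the frequency of the optimal soliton, and it is dictated by the decay of $\ft Q$.

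\section{Notations and preliminary lemmas}

Constants $c,C>0$, and those implicit in $\les$, may depend on $d$, $p$, and $K_1$, but not on $N$, $\ld$, or $\om$. The Fourier transform is unitary. Statements about sequences also apply along subsequences. Unless stated otherwise, $2<p<2^*$, and we put
\[
q:=\frac p{p-2},\qquad T(u):=\|u\|_{\cH^1}^2=\|\nabla u\|_2^2+\||x|u\|_2^2 .
\]
For $p=p^*$, we have $q=1+\frac d2$, and the Pohozaev identities give
\begin{align}\label{Poh}
S^q=S\|Q\|_p^2=\|Q\|_{H^1}^2=q\|Q\|_2^2 .
\end{align}

\subsection{Deterministic estimates}
We begin with the decay of $\ft Q$. The main point is that the lower bound holds for every large $R$, and not only along a sequence.

\begin{lemma}\label{LEM:decay}
Let $p=p^*$. Then $0<\tau<\infty$ and, for every $k\ge0$,
\[
\lim_{R\to\infty}\frac1R\log\|\jb\xi^k\ft Q\|_{L^2(|\xi|>R)}=-\tau .
\]
\end{lemma}

\begin{proof}
Let $\beta=\frac4d$. We have $f''+\frac{d-1}rf'=f-f^{1+\beta}$, and $P=-f'/f$, $W=f^\beta$ solve
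\begin{align}\label{PW}
P'=P^2+W-1-\tfrac{d-1}{r}P,\qquad W'=-\beta PW .
\end{align}

\noi\textbf{Step 1: the upper bound.}
As $r\to+\infty$, the pair $(P,W)$ tends to $(1,0)$, which is an equilibrium of \eqref{PW} without the term $\frac{d-1}rP$. Fix $Y>0$. By continuous dependence on data and coefficients, for all large real $x$ the solution extends to the disc $|r-x|\le Y$ and stays close to $(1,0)$ there. Hence $f$ is holomorphic on $\{|\re r|\ge X(Y),\ |\im r|\le Y\}$. On this set $P$ and $W$ are bounded, and $|f|+|f'|\les_Y e^{-|\re r|/2}$. In particular, $\tau>0$.

The function $k_0(y)=f(iy)$ solves $k_0''+\frac{d-1}yk_0'=k_0^{1+\beta}-k_0$ with $k_0(0)>1$ and $k_0'(0)=0$. It increases, so $k_0'\le\frac yd(k_0^{1+\beta}-k_0)$ and $k_0''\ge\frac1d(k_0^{1+\beta}-k_0)$. It therefore blows up at a finite $y$, and $\tau<\infty$. By compactness, there is a point $r_0$ with $\im r_0=\tau$ near which $f$ has no holomorphic extension.

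For $z\in\C^d$, we have $|\im\sqrt{z\cdot z}|\le|\im z|$ and $|\re\sqrt{z\cdot z}|^2\ge|\re z|^2-|\im z|^2$. Thus $Q(z)=f(\sqrt{z\cdot z})$ is holomorphic in the tube $|\im z|<\tau$ and decays exponentially in smaller tubes. Shifting the contour gives
\begin{align}\label{PWbound}
|\ft Q(\xi)|\le C_\eps e^{-(\tau-\eps)|\xi|}\qquad\text{for every }\eps>0 .
\end{align}
It remains to prove the lower bound for $k=0$.

\smallskip\noi\textbf{Step 2: the limiting equation at a singularity.}
The function $G=f-f''-\frac{d-1}rf'$ is holomorphic in the strip $|\im r|<\tau$ and satisfies $G^d=f^{d+4}$. If $\beta\notin\N$, then $f$ has no zero in the strip. Indeed, at a zero of order $j$, $G$ would vanish to order $j(1+\beta)$. For $j=1$ this is not an integer, and for $j\ge2$ the order of $G$ is $j-2$. We may thus define a holomorphic pair $U=(U_1,U_2)$ in the strip, with weights $(k_1,k_2)$, by
\[
U=(f,f'),\ \ (k_1,k_2)=(\tfrac d2,\tfrac d2+1)\quad\text{if }\beta\in\N,\qquad
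U=(P,W),\ \ (k_1,k_2)=(1,2)\quad\text{if }\beta\notin\N .
\]
For $|r|\ge\tau/2$, the rescaled functions $U_i^{r,\varrho}(z)=\varrho^{-k_i}U_i(r+z/\varrho)$ solve polynomial systems which converge, as $\varrho\to\infty$, to
\begin{align}\label{limsys}
F''=-F^{1+\beta},\qquad\text{respectively}\qquad P'=P^2+W,\quad W'=-\beta PW .
\end{align}
We claim that a non-zero solution of \eqref{limsys} which is holomorphic in a half-plane satisfies
\begin{align}\label{class}
F=c(z-z_0)^{-d/2},\qquad\text{respectively}\qquad P=\frac{d/2}{z-z_0}\quad\text{or}\quad P=\frac{-1}{z-z_0}.
\end{align}
In particular, there is no non-zero entire solution.

In the second system, $W\equiv0$ gives the last alternative. Otherwise $W$ has no zeros, and a branch $F=W^{1/\beta}$ solves the first equation, with $P=-F'/F$. So in both cases we have a non-constant $F$ for which $E=(F')^2+\frac2pF^p$ is constant. If $E=0$, then $F^{-\beta/2}$ is locally affine, which gives \eqref{class}. Suppose that $E\neq0$. Locally, $w=\log F$ solves $(w')^2=\Theta(w):=Ee^{-2w}-\frac2pe^{\beta w}$. Put
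\[
L=\int_\R\big||E|e^{-2t}-\tfrac2pe^{\beta t}\big|^{-1/2}dt<\infty .
\]
Since $w$ is open and $\Theta$ has countably many zeros, there is a point $z_1$ at distance more than $L$ from the boundary such that $F(z_1)\ne0$ and $\Theta$ does not vanish on the ray $w(z_1)+[0,\infty)$. Continue the inverse of $w$ along this ray. The resulting curve $z(t)$ has speed $|\Theta(w(z_1)+t)|^{-1/2}$, hence length at most $L$. It stays in a compact subset of the half-plane, and so it exists for all $t\ge0$. But $F(z(t))=e^tF(z_1)$ is unbounded. This contradiction proves the claim.

\smallskip\noi\textbf{Step 3: rescaling at $r_0$.}
Let $\cN=|U_1|^{1/k_1}+|U_2|^{1/k_2}$. Then
\begin{align}\label{Nbound}
\cN(r)\le\frac C{\tau-\im r}\quad(0\le\im r<\tau),\qquad \cN(r_0-it)\ge\frac ct\quad(0<t\ll1).
\end{align}
For the first bound we use a standard point selection; compare \cite{PQS}. By Step 1, $\cN$ is bounded on closed substrips. Let $\tau_j\uparrow\tau$, and pick $r_j$ at which $(\tau_j-\im r)\cN(r)$ is at least half of its supremum over $0\le\im r\le\tau_j$. If the bound fails, these suprema diverge. Then $\varrho_j=\cN(r_j)\to\infty$, $\im r_j\to\tau$, and $\cN\le4\varrho_j$ on a disc about $r_j$ whose radius $\frac12(\tau_j-\im r_j)$, multiplied by $\varrho_j$, tends to infinity. A subsequence of $U^{r_j,\varrho_j}$ converges to a non-zero entire solution of \eqref{limsys}, which is impossible. For the second bound, Cauchy's existence theorem for the rescaled system continues $U$, and hence $f$, to the disc of radius $c/(1+\cN(r))$ about $r=r_0-it$. This disc cannot contain $r_0$.

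Now let $\varrho_j\to\infty$ be arbitrary. By \eqref{Nbound}, a subsequence of $U^{r_0,\varrho_j}$ converges in $\{\im z<0\}$ to a non-zero solution of \eqref{limsys}. For $x\in\R$, set
\[
G_j(x)=\frac1{n_j}G\Big(r_0+\frac{x-i}{\varrho_j}\Big),\qquad
n_j=\begin{cases}\varrho_j^{2+d/2},&\beta\in\N,\\ G(r_0-i/\varrho_j),&\beta\notin\N.\end{cases}
\]
We have $G=f^{1+\beta}$ in the first case and $G'/G=-(1+\beta)P$ in the second. Hence \eqref{class} yields
\begin{align}\label{Glim}
G_j(x)\to c(x-i-z_0)^\kappa,\qquad c\in\C\setminus\{0\},\quad\im z_0\ge0,
\end{align}
where $\kappa=-2-\frac d2$, or $\kappa=1+\beta\notin\N$. Moreover,
\begin{align}\label{Gbd}
|n_j|\ges\varrho_j^{-C},\qquad|G_j(x)|\les(1+|x|)^C .
\end{align}
This is immediate from \eqref{Nbound} if $\beta\in\N$. Otherwise, we integrate $|G'/G|\les(\tau-\im r)^{-1}$. Vertical segments starting on the real axis give $|n_j|\ges\varrho_j^{-C}$ and $|G_j|\les\varrho_j^{C}$, which suffices for $1+|x|\ge\tau\varrho_j$. For the other $x$, we join $r_0-i/\varrho_j$ to $r_0+(x-i)/\varrho_j$ along three sides of a rectangle whose lower side lies on $\im r=\tau-(1+|x|)/\varrho_j$. The integral along this path is $O(\log(2+|x|))$.

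\smallskip\noi\textbf{Step 4: the lower bound.}
Suppose that $\|\ft Q\|_{L^2(|\xi|>\varrho_j)}\le e^{-(\tau+3\eta)\varrho_j}$ for some $\varrho_j\to\infty$ and $0<\eta<\tau/3$. Since $G$ is the restriction of $(1-\Delta)Q$ to a coordinate axis, we have
\[
G(r)=\int_\R e^{-ir\xi_1}\psi(\xi_1)d\xi_1\quad(|\im r|<\tau),\qquad
\psi(\xi_1)=(2\pi)^{-\frac d2}\int_{\R^{d-1}}\jb\xi^2\ft Q(\xi_1,\xi')d\xi' .
\]
The Cauchy--Schwarz inequality for $|\xi|<2\varrho_j$ and \eqref{PWbound} for $|\xi|\ge2\varrho_j$ give $\int_{\varrho_j}^\infty|\psi|\les e^{-(\tau+2\eta)\varrho_j}$. Thus, whenever $\ft\varphi\in C_c^\infty((1,1+\eta/\tau))$,
\[
\Big|\int_\R G_j\varphi\,dx\Big|\les_\varphi\varrho_j^Ce^{(\tau+\eta)\varrho_j}e^{-(\tau+2\eta)\varrho_j}\to0 .
\]
By \eqref{Glim} and \eqref{Gbd}, $\int(x-i-z_0)^\kappa\varphi\,dx=0$ for all such $\varphi$. Replacing $\varphi$ by its derivatives, we may assume that $\kappa<0$. Then $(x-i-z_0)^\kappa$ is a non-zero multiple of $\int_0^\infty\zeta^{-\kappa-1}e^{(iz_0-1)\zeta}e^{-ix\zeta}d\zeta$. It follows that $\int\zeta^{-\kappa-1}e^{(iz_0-1)\zeta}\ft\varphi(\zeta)d\zeta=0$ for all such $\varphi$, which is false.
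\end{proof}

Next, we compare spectral truncations with Fourier truncations. For $\hbar>0$, let $\cL_\hbar=-\Delta+\hbar^2|x|^2$, $\Pi_{\hbar,R}=\ind_{\{\cL_\hbar\le R^2\}}$, and $\|U\|_\hbar^2=\|U\|_{H^1}^2+\hbar^2\||x|U\|_2^2$.

\begin{lemma}\label{LEM:cut}
\textup{(i)} Let $\varphi$ be a Schwartz function and $\kappa>0$. Then, for all $\hbar,R>0$,
\[
\|(1-\Pi_{\hbar,R})\varphi\|_\hbar\le\|\jb\xi^2\ft\varphi\|_{L^2(|\xi|^2>R^2-\kappa)}+C_{\varphi,\kappa}\hbar^2 .
\]
\textup{(ii)} For $\eta>0$ and $u\in E_N$, we have $\|\ft u\|_{L^2(|\xi|>(1+\eta)\nu_N)}\le C_\eta e^{-c_\eta N}\|u\|_2$.
\end{lemma}

\begin{proof}
(i) Put $\varphi_1=(1-\Delta)\varphi$. Take a smooth $0\le\chi\le1$ which vanishes on $(-\infty,-\kappa]$ and equals $1$ on $[0,\infty)$. The left-hand side is at most
\[
\|(1-\Pi_{\hbar,R})(1+\cL_\hbar)\varphi\|_2\le\|\chi(\cL_\hbar-R^2)\varphi_1\|_2+C_\varphi\hbar^2 .
\]
Duhamel's formula gives $\|(e^{it\cL_\hbar}-e^{-it\Delta})\varphi_1\|_2\le C_\varphi\hbar^2|t|(1+t^2)$. Since $\chi(y)=\chi(0)+\int\frac{e^{ity}-1}{it}\zeta(t)dt$ with $\zeta$ Schwartz, we may replace $\chi(\cL_\hbar-R^2)$ by $\chi(-\Delta-R^2)$ with an error $O(\hbar^2)$, uniformly in $R$.

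(ii) In the full space $L^2(\R^d)$, the spectral subspace $\{\cL\le\Lambda\}$ consists of the polynomials of degree at most $\frac{\Lambda-d}2$ multiplied by $e^{-|x|^2/2}$. On this subspace $\|\nabla u\|_2^2\le\Lambda\|u\|_2^2$, and each $\partial_i$ maps it into $\{\cL\le\Lambda+2\}$. Hence $\||\xi|^k\ft u\|_2^2\le(\nu_N^2+2k)^k\|u\|_2^2$ on $E_N$. With $k=\lfloor\eta\nu_N^2/2\rfloor$, the square of the left-hand side in (ii) is at most $(1+\eta)^{-k}\|u\|_2^2$.
\end{proof}

For $\om\ge0$, define the truncated Sobolev constant
\begin{align}\label{SN}
S_N(\om):=\min_{u\in E_N\setminus\{0\}}\frac{T(u)+\om\|u\|_2^2}{\|u\|_p^2}.
\end{align}
It is continuous and strictly increasing in $\om$, and for fixed $N$ it grows linearly. Testing with $h_0$ and rescaling the Sobolev inequality, we get
\begin{align}\label{SNbd}
S_N(0)\les1,\qquad S_N(\om)^q\ges(1+\om)^{q-\frac d2}.
\end{align}
The minimum is attained at a real function, because $\|u\|_p^2\le\|\re u\|_p^2+\|\im u\|_p^2$.

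\begin{lemma}\label{LEM:SN}
Let $p=p^*$ and $D_N(\om):=(S_N(\om)/S)^q-\om$. Then
\begin{align}\label{D1}
D_N(\om)\ge\frac{c}{1+\om}\qquad\text{for all $N$ and all }\om\ge0 .
\end{align}
Let $N\to\infty$, $\om=\om_N\to\infty$, and $R=\nu_N/\sqrt\om$. If $R$ stays bounded, then $\liminf D_N(\om)/\om>0$. If $R\to\infty$, then
\begin{align}\label{D2}
\frac{D_N(\om)}{\om}=\frac{v+o(1)}{\om^2}+e^{-(2\tau+o(1))R}.
\end{align}
\end{lemma}

\begin{proof}
By scaling, $\|\nabla u\|_2^2+t\|u\|_2^2\ge St^{1/q}\|u\|_p^2$ for all $t\ge0$. Let $u$ be a real minimizer in \eqref{SN} and $\kappa=\|\nabla u\|_2^2/\|u\|_2^2$. Heisenberg's inequality $\||x|u\|_2^2\ge\frac{d^2}{4\kappa}\|u\|_2^2$ gives $D_N(\om)\ge\frac{d^2}{4\kappa}$. The choice $t=\kappa$ gives $S_N(\om)\ge\frac S2\kappa^{1/q}$, so that $D_N(\om)\ge1$ when $\kappa\ge2^q(1+\om)$. These two bounds prove \eqref{D1}.

The substitution $u(x)=U(\sqrt\om x)$, with $\hbar=1/\om$, shows that
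\begin{align}\label{resc}
\Big(1+\frac{D_N(\om)}\om\Big)^{1/q}-1=\min_{U=\Pi_{\hbar,R}U}\frac{\Def(U)+\hbar^2\||x|U\|_2^2}{S\|U\|_p^2},
\end{align}
where $U$ is real, and radial if $d\ge2$.

Suppose that $R\to\infty$, and test \eqref{resc} with $U=Q-w$, where $w=(1-\Pi_{\hbar,R})Q$. Lemmas \ref{LEM:decay} and \ref{LEM:cut} give $\|w\|_\hbar\le e^{-(\tau-o(1))R}+C\hbar^2$. The convexity of $\|\cdot\|_p^2$ and the equation for $Q$ give $S\|Q-w\|_p^2\ge\|Q\|_{H^1}^2-2\jb{Q,w}_{H^1}$, that is, $\Def(U)\le\|w\|_{H^1}^2$. Hence, for every $\eta>0$, the numerator in \eqref{resc} is at most $(1+\eta)\hbar^2\||x|Q\|_2^2+C_\eta\|w\|_\hbar^2$. The denominator tends to $q\|Q\|_2^2$ by \eqref{Poh}. This proves the upper bound in \eqref{D2}.

Now consider any sequence with $D_N(\om)/\om\to0$, and let $U$ be a minimizer in \eqref{resc}. By Proposition \ref{PROP:CFL}, after multiplying $U$ by a constant,
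\[
U=Q(\cdot-y)+w,\qquad\|w\|_{H^1}^2\les\Def(U)\to0 .
\]
Let $B$ be a centered ball of fixed radius $L$. Integrating only over $y+B$, we obtain
\[
\||x|U\|_2\ge\big(\||x|Q\|_{L^2(B)}^2+|y|^2\|Q\|_{L^2(B)}^2\big)^{\frac12}-(L+|y|)\|w\|_2\ge(1-o(1))\||x|Q\|_{L^2(B)} .
\]
Therefore $\liminf\||x|U\|_2\ge\||x|Q\|_2$. On the other hand, Lemma \ref{LEM:cut}\,(ii) gives, for every $\eta>0$,
\[
\|\ft Q\|_{L^2(|\xi|>(1+\eta)R)}\le C\Def(U)^{1/2}+C_\eta e^{-c_\eta N}.
\]
By Lemma \ref{LEM:decay}, this forces $R\to\infty$, which proves the statement on bounded $R$. Since $R\les\sqrt N$, it also gives $\Def(U)\ge e^{-(2\tau+o(1))R}$. The lower bound in \eqref{D2} follows from \eqref{resc}.
\end{proof}

\subsection{Variational formulation}
Given $\ld>0$, put $b=b(\ld):=(2/\ld)^{q-1}$. For $\om\ge0$, define
\begin{align}\label{Phi}
\begin{aligned}
\Psi_N(\om)&:=\sum_{n=0}^N\log\Big(1+\frac\om{\nu_n^2}\Big),&\qquad
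\Phi_N(\om)&:=\om M_N-\Psi_N(\om)-\frac bqS_N(\om)^q,\\
\ell_N(\om)&:=\big(bS_N(\om)^{q-1}\big)^{1/2},&
\cE_N(\om)&:=S_N(\om)\log\big(2+\ell_N(\om)^2\big).
\end{aligned}
\end{align}
We suppress the dependence on $\ld$. The function $\Phi_N$ tends to $-\infty$ as $\om\to\infty$. Its maximum will describe $\log\cZ_N(\ld)$, and $\cE_N$ will be an error term. The level $\ell_N$ is chosen so that
\begin{align}\label{level}
S_N(\om)\ell_N(\om)^2=bS_N(\om)^q,\qquad\frac\ld p\ell_N(\om)^p=\frac2pbS_N(\om)^q=\Big(1-\frac1q\Big)bS_N(\om)^q .
\end{align}

\begin{lemma}\label{LEM:Phi}
Let $p=p^*$ and $\ld=\ld_N$, with $\Gamma_N(\ld_N)\to\Gamma\in\R$. Fix $C_0\ge0$ and put $\bom:=\nu_N^2/R_N^2$.

\smallskip\noi
\textup{(i)} If $\Gamma<0$, then $\Phi_N+C_0\cE_N<0$ on $[0,\infty)$ for large $N$.

\smallskip\noi
\textup{(ii)} If $\Gamma>0$, then $\sup_{\om\ge0}(\Phi_N+C_0\cE_N)=(\Gamma+o(1))(1+B_N)\bom$. Moreover, there is $t_0>0$ such that $\Phi_N+C_0\cE_N<0$ outside $(t_0\bom,2\bom)$ for large $N$.
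\end{lemma}

\begin{proof}
Write $m=m(\ld_N)=b\|Q\|_2^2$. By \eqref{Gamma}, $m/M_N\to1$. By \eqref{Poh},
\begin{align}\label{Phi2}
\Phi_N(\om)=\om(M_N-m)-\Psi_N(\om)-mD_N(\om).
\end{align}
Let $X=\om+mD_N(\om)$. By \eqref{D1}, $m\les(1+X)^2$, so $X\to\infty$ uniformly in $\om$. As $S_N(\om)\les X^{1/q}$, we obtain
\begin{align}\label{Esmall}
\cE_N(\om)\les X^{1/q}\log X=o\big(\om+mD_N(\om)\big)\qquad\text{uniformly in }\om\ge0 .
\end{align}
With $R=\nu_N/\sqrt\om$, comparison with an integral gives
\[
\Psi_N(\om)=\frac\om a\big(\log(1+R^2)+R^2\log(1+R^{-2})\big)+O(\log(2+\om)).
\]
Consequently, if $\om\to\infty$ and $\om=O(\bom)$, then
\begin{align}\label{Psi}
\frac{\Psi_N(\om)}\om=A_N+\frac1a\log\frac{\bom}{\om}+o(1).
\end{align}
Finally, $B_N=vM_N\bom^{-2}$, and $H_N:=M_Ne^{-2\tau R_N}=\max(1,M_N/N^2)$ satisfies
\begin{align}\label{HN}
H_N\les1+B_N,\qquad1+A_N+B_N\les R_N^4H_N .
\end{align}

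Let $\om=\om_N$ be a sequence with $\om/\bom\to t\in[0,\infty]$, and set
\[
Y_N=\frac{\Phi_N(\om)+C_0\cE_N(\om)}{(1+\om)(1+B_N)} .
\]
We estimate $Y_N$ by \eqref{Phi2}, \eqref{Esmall}, and $M_N-m=A_N+B_N+(\Gamma+o(1))(1+B_N)$.

\smallskip\noi$\bullet$ \textbf{Case 1:} $t=0$.
If $\om$ is bounded, then $mD_N(\om)\ges M_N$ dominates all other terms and $Y_N\to-\infty$. If $\om\to\infty$, then $\Psi_N(\om)/\om-A_N\to\infty$ by \eqref{Psi}, and $mD_N(\om)/\om\ges B_N(\bom/\om)^2$ by \eqref{D1}. Again $Y_N\to-\infty$.

\smallskip\noi$\bullet$ \textbf{Case 2:} $1<t\le\infty$.
For some $\eta>0$ we have $R\le(1-2\eta)R_N$. Lemma \ref{LEM:SN} gives $mD_N(\om)/\om\ges H_Ne^{2\tau\eta R_N}$. By \eqref{HN}, $Y_N\to-\infty$.

\smallskip\noi$\bullet$ \textbf{Case 3:} $0<t\le1$.
By \eqref{D2}, $mD_N(\om)/\om\ge(t^{-2}-o(1))B_N$. Hence
\begin{align}\label{Y}
Y_N\le\Gamma-\frac{\frac1a\log\frac1t+(t^{-2}-1)B_N}{1+B_N}+o(1)\le\Gamma-\frac1a\log\frac1t+o(1).
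\end{align}
If $t<1$, the exponential term in \eqref{D2} contributes only $o(H_N)=o(1+B_N)$ to $mD_N(\om)/\om$. The first inequality in \eqref{Y} is then an equality, and $Y_N\ge\Gamma-(t^{-2}-1)-o(1)$.

\smallskip
Every sequence $\om_N$ has a subsequence of one of these types. This proves (i), the upper bound in (ii), and the last assertion with any $t_0<e^{-a\Gamma}$. The lower bound in (ii) follows by letting $t\uparrow1$.
\end{proof}

\subsection{Stochastic tools}
For $\om\ge0$, let $\gamma_\om$ be the law on $E_N$ of
\[
X_\om=\sum_{n=0}^N(\nu_n^2+\om)^{-1/2}g_nh_n .
\]
Then $\gamma_0$ is the law of $\bP_Nu$ under $\mu$, and
\begin{align}\label{tilt}
d\gamma_0(u)=e^{\om\|u\|_2^2-\Psi_N(\om)}d\gamma_\om(u).
\end{align}
We recall that, for $2<p<2^*$, there is $\eps>0$ such that $\|h_n\|_p\les\nu_n^{-\eps}$; see \cite{IRT} and \cite[Section~1]{RSTW}. Hence
\[
C_1:=\frac p2\sum_{n\ge0}\nu_n^{-2}\|h_n\|_p^2<\infty .
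\]
The next lemma reaches the optimal Gaussian exponent $\vartheta=1$ with only a polynomial loss. It exploits the $2$-smoothness of $L^p$, as do the martingale inequalities of Pinelis \cite{Pin}.

\begin{lemma}\label{LEM:chi}
For all $N$, $\om\ge0$, and $0\le\vartheta<1$,
\[
\E\exp\big(\vartheta S_N(\om)\|X_\om\|_p^2\big)\le(1-\vartheta)^{-C_1S_N(\om)} .
\]
\end{lemma}

\begin{proof}
Regard $F=S_N(\om)\|X_\om\|_p^2$ as a function of $g\in\C^{N+1}=\R^{2N+2}$, whose density is $\pi^{-N-1}e^{-|g|^2}$. By \eqref{SN}, $\sqrt F$ is a norm bounded by $|g|$. It is therefore $1$-Lipschitz, and $|\nabla F|^2\le4F$. The function $F$ is $C^2$ away from the origin and homogeneous of degree two, so $\nabla F$ is Lipschitz. With $\varsigma=\sum_{n\le N}(\nu_n^2+\om)^{-1}h_n^2$, H\"older's inequality gives
\[
\Delta_g\|X_\om\|_p^p=p^2\int_{\R^d}|X_\om|^{p-2}\varsigma\,dx\le p^2\|X_\om\|_p^{p-2}\|\varsigma\|_{p/2}.
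\]
Since $t\mapsto t^{2/p}$ is concave, $\Delta F\le2pS_N(\om)\|\varsigma\|_{p/2}\le4C_1S_N(\om)$. The function $\varphi(\vartheta)=\E e^{\vartheta F}$ is finite for $\vartheta<1$. Euler's identity and Gaussian integration by parts yield
\[
\varphi'(\vartheta)=\tfrac12\E\big[g\cdot\nabla F\,e^{\vartheta F}\big]=\tfrac14\E\big[(\Delta F+\vartheta|\nabla F|^2)e^{\vartheta F}\big]\le C_1S_N(\om)\varphi(\vartheta)+\vartheta\varphi'(\vartheta).
\]
Integrating this inequality from $\varphi(0)=1$ proves the lemma.
\end{proof}

\begin{lemma}\label{LEM:window}
There is $c>0$ such that, for all $N$, $\om\ge0$, and $0<\eta\le c/(1+\om)$,
\[
\PP\big(-2\eta\le\|X_\om\|_2^2-\Psi_N'(\om)\le-\eta\big)\ge c\eta .
\]
\end{lemma}

\begin{proof}
As a sum of independent exponential variables, $\|X_\om\|_2^2$ has a log-concave density. Its mean is $\Psi_N'(\om)$, and its standard deviation lies between $(d+\om)^{-1}$ and $C$. It remains to recall that a log-concave density on $\R$ with mean $0$ and variance $1$ is bounded below by an absolute positive constant on $[-\frac19,\frac19]$; see \cite[Lemma 5.5 and Theorem 5.14]{LV}.
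\end{proof}

Taking $\om=0$ in Lemma \ref{LEM:window} gives
\begin{align}\label{Zlow}
\cZ_N(\ld)\ge\mu(\Omega_N)\ge c .
\end{align}
The law of $\int:\!|u|^2\!:dx$ has no atoms, since it contains the independent summand $(|g_0|^2-1)/d$. Also, $\|\bP_Nu\|_p$ is bounded in probability by Lemma \ref{LEM:chi} and \eqref{SNbd}. Thus
\begin{align}\label{prob}
\ind_{\Omega_N}\to\ind_{\Omega_\infty}\quad\text{and}\quad V_{\ld_N}\to0\quad\text{in $\mu$-probability},
\end{align}
and $\mu(\Omega_\infty)>0$.

\section{Strong coupling regime: non-normalizability}

In this section, we prove Theorem \ref{THM:1}\,(ii), except for the upper bound in \eqref{rate}. The starting point is that, at a maximum of $\Phi_N$, the soliton and the Gaussian background together have exactly the mass $M_N$. This is a variant of the duality between action and energy ground states of Dovetta, Serra, and Tilli \cite{DST}.

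\begin{proposition}\label{PROP:low}
Let $\ld>0$, and suppose that $\Phi_N$ attains its maximum at some $\om>0$. Put $W=bS_N(\om)^q$. Then, for all $\ld'\ge\ld$,
\[
\log\cZ_N(\ld')\ge\Phi_N(\om)+\frac2p\Big(\frac{\ld'}\ld-1\Big)W-C\log\big(2+\om+\min(M_N,W)\big).
\]
\end{proposition}

\begin{proof}
Let $\psi$ be a minimizer in \eqref{SN} with $\|\psi\|_p=1$, and let $\phi=\ell_N(\om)\psi$. The smooth function
\[
\om'\mapsto\om'M_N-\Psi_N(\om')-\frac bq\big(T(\psi)+\om'\|\psi\|_2^2\big)^q
\]
lies below $\Phi_N$ and agrees with it at $\om$. Its derivative therefore vanishes at $\om$. Together with \eqref{level}, this gives
\begin{align}\label{phi}
\|\phi\|_2^2=M_N-\Psi_N'(\om),\qquad T(\phi)+\om\|\phi\|_2^2=W,\qquad V_\ld(\phi)=\tfrac2pW .
\end{align}
In particular, $\|\phi\|_2^2\le\min(M_N,W)$.

Write $X=X_\om$. Let $\eta=c_1/(1+\om)$, with $c_1$ so small that Lemma \ref{LEM:window} applies and $3c_1\le2K_1$. Consider the event
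\[
\mathcal B=\big\{-2\eta\le\|X\|_2^2-\Psi_N'(\om)\le-\eta,\quad|2\re\jb{X,\phi}|\le\eta\big\}.
\]
On $\mathcal B$, we have $M_N-3\eta\le\|X+\phi\|_2^2\le M_N$, so $X+\phi\in\Omega_N$. We have $\E|\jb{X,\phi}|^2\le\|\phi\|_2^2$. By Lemma \ref{LEM:window} and Chebyshev's inequality, with probability $\ges\eta$ the first condition in $\mathcal B$ holds together with $|\jb{X,\phi}|\le L:=C(1+\|\phi\|_2)\eta^{-1/2}$. This event and the law of $X$ are invariant under multiplication of $X$ by a phase. For each $X$ in the event, a proportion $\ges\eta/L$ of the phases gives the second condition. Hence
\begin{align}\label{PB}
\PP(\mathcal B)\ges\eta^{5/2}(1+\|\phi\|_2)^{-1}.
\end{align}

By \eqref{tilt} and the translation $u=X+\phi$,
\[
\cZ_N(\ld')\ge e^{\om(M_N-3\eta)-\Psi_N(\om)-W}\,\E\Big[\ind_{\mathcal B}\exp\big(V_{\ld'}(X+\phi)-2\re\jb{X,(\cL+\om)\phi}\big)\Big].
\]
The exponential is a convex function of $X$, and $\E[X\mid\mathcal B]=0$ by symmetry. By Jensen's inequality, the expectation is at least $\PP(\mathcal B)e^{V_{\ld'}(\phi)}$. The proposition follows from \eqref{phi} and \eqref{PB}.
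\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}\,\textup{(ii)}, lower bound]
Suppose first that $\Gamma_N(\ld_N)\to\Gamma\in(0,\infty)$. By Lemma \ref{LEM:Phi}\,(ii) with $C_0=0$, the maximum of $\Phi_N$ is attained in $(t_0\bom,2\bom)$. Proposition \ref{PROP:low} with $\ld'=\ld=\ld_N$ gives
\[
\log\cZ_N(\ld_N)\ge(\Gamma-o(1))(1+B_N)\bom-C\log(N+M_N).
\]
The last term is negligible, since $\bom\ges N/\log^2N$ and $M_N\les N^2(1+B_N)$. This is the lower bound in \eqref{rate}.

For each $\Gamma\in\R$ and all large $N$, the equation $\Gamma_N(\ld)=\Gamma$ has a unique solution, which tends to $0$. As $\cZ_N$ and $\Gamma_N$ are increasing, it follows that $\cZ_N(\ld_N)\to\infty$ whenever $\liminf\Gamma_N(\ld_N)>0$.

Finally, if $\cZ_N(\ld_N)\to\infty$, then $d\rho_N/d\mu\to0$ in $\mu$-probability by \eqref{prob}. These densities have integral one, so no subsequence of them converges in $L^1(\mu)$. This excludes convergence in total variation.
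\end{proof}

\section{Weak coupling regime: normalizability}

In this section, we complete the proof of Theorem \ref{THM:1}. We split the integral according to the size of $\|\bP_Nu\|_p$. For every $2<p<2^*$ and every sequence $\ld=\ld_N\to0$, we have
\begin{align}\label{small}
\ind_{\Omega_N\cap\{\|\bP_Nu\|_p\le\ell_N(0)\}}e^{V_{\ld_N}}\longrightarrow\ind_{\Omega_\infty}\quad\text{in }L^1(\mu).
\end{align}
Indeed, convergence in probability follows from \eqref{prob} and $\ell_N(0)\to\infty$. On the set in \eqref{small}, we have $V_{\ld_N}\le\frac2pS_N(0)\|\bP_Nu\|_p^2$ by \eqref{level}. By Lemma \ref{LEM:chi} and \eqref{SNbd}, the sequence is thus bounded in $L^r(\mu)$ for $1<r<\frac p2$, which proves \eqref{small}.

For larger fields, we match the chemical potential to the size of the field. We set $\ell_N(\infty)=\infty$.

\begin{proposition}\label{PROP:up}
There are $C,C_0>0$ such that, for all $N$, $0<\ld\le2$, and $\om^*\in(0,\infty]$,
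\[
\int_{\Omega_N\cap\{\ell_N(0)<\|\bP_Nu\|_p\le\ell_N(\om^*)\}}e^{V_\ld}d\mu\le\frac Cb\exp\Big(\sup_{0\le\om<\om^*}\big(\Phi_N(\om)+C_0\cE_N(\om)\big)\Big).
\]
\end{proposition}

\begin{proof}
Fix $\om\ge0$ and write $\ell=\ell_N(\om)$. Markov's inequality and Lemma \ref{LEM:chi} with $\vartheta=\ell^2/(1+\ell^2)$ give
\[
\gamma_\om(\|u\|_p\ge\ell)\le e^{-S_N(\om)\ell^2+S_N(\om)}(1+\ell^2)^{C_1S_N(\om)}\le e^{-bS_N(\om)^q+C\cE_N(\om)} .
\]
Since $\|\bP_Nu\|_2^2\le M_N$ on $\Omega_N$, it follows from \eqref{tilt} and \eqref{level} that
\begin{align}\label{shell}
e^{\frac\ld p\ell^p}\mu\big(\Omega_N\cap\{\|\bP_Nu\|_p\ge\ell\}\big)\le e^{\Phi_N(\om)+C\cE_N(\om)} .
\end{align}
Let $y_0=\frac\ld p\ell_N(0)^p$. By \eqref{level} and \eqref{SNbd}, $y_0\ges b\ge1$. For integers $j\ge0$, define $\om_j$ by $\frac\ld p\ell_N(\om_j)^p=y_0+j$. Since $S_N\ges1$ and $\ld\le2$, we have $\log(y_0+j)\le C\cE_N(\om_j)$. By \eqref{shell}, for $C_0$ large enough,
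\[
\int_{\Omega_N\cap\{y_0+j<V_\ld\le y_0+j+1\}}e^{V_\ld}d\mu\le\frac{e}{(y_0+j)^2}\,e^{\Phi_N(\om_j)+C_0\cE_N(\om_j)} .
\]
We conclude by summing over those $j$ for which $\om_j<\om^*$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{THM:1}]
In (i), choose $\Gamma<0$ and $\ld_N'\ge\ld_N$ with $\Gamma_N(\ld_N')=\Gamma$ for large $N$. Since $b(\ld_N')\to\infty$, Proposition \ref{PROP:up}, Lemma \ref{LEM:Phi}\,(i), and \eqref{small} prove \eqref{L1} for $\ld_N'$. It follows for $\ld_N$ from
\[
\ind_{\Omega_N}\le\ind_{\Omega_N}e^{V_{\ld_N}}\le\ind_{\Omega_N}e^{V_{\ld_N'}} .
\]
The upper bound in \eqref{rate} follows from \eqref{small}, Proposition \ref{PROP:up}, and Lemma \ref{LEM:Phi}\,(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:1}]
The first assumption means that $m(r\ld_N)\ge M_N$, so that $\Gamma_N(r\ld_N)\le-1$ for large $N$. We apply Theorem \ref{THM:1}\,(i) to $r\ld_N$ and use $(e^V-1)^r\le e^{rV}-1$ for $V\ge0$. The second assumption means that $\limsup m(r\ld_N)/M_N<1$, so that $\Gamma_N(r\ld_N)\to\infty$. We then apply Theorem \ref{THM:1}\,(ii) to $r\ld_N$.
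\end{proof}

\section{Arbitrary coupling: identification of the limits}

In this section, we prove Theorem \ref{THM:2}. Define $\bar\ld_N$ by $\Gamma_N(\bar\ld_N)=1$, and take $t_0$ from Lemma \ref{LEM:Phi}\,(ii) with $\Gamma=1$. Let $L_N$ be the level $\ell_N(t_0\bom)$ at the coupling $\bar\ld_N$, and set
\[
\Sigma_N:=\Omega_N\cap\{\|\bP_Nu\|_p>L_N\}.
\]
By \eqref{SNbd} and $b(\bar\ld_N)\ges M_N$,
\begin{align}\label{LN}
L_N^2\ges M_N\bom^{2/p},\qquad\text{where }\frac2p=\frac d{d+2}\ge\frac13 .
\end{align}
We first show that the complement of $\Sigma_N$ carries the Gaussian phase.

\begin{lemma}\label{LEM:gauss}
We have $\|\ind_{\Sigma_N^c}\rho_N-\theta_N\mu_K\|_{\rm TV}\to0$.
\end{lemma}

\begin{proof}
By \eqref{small}, Proposition \ref{PROP:up} with $\om^*=t_0\bom$, and Lemma \ref{LEM:Phi}\,(ii),
\begin{align}\label{gp}
\ind_{\Omega_N\setminus\Sigma_N}e^{V_{\bar\ld_N}}\longrightarrow\ind_{\Omega_\infty}\quad\text{in }L^1(\mu).
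\end{align}
Along indices with $\ld_N\le\bar\ld_N$, the same holds for $\ld_N$ by monotonicity, and the lemma follows from \eqref{Zlow}. Along the other indices, $\theta_N\to0$ by Theorem \ref{THM:1}\,(ii). Increasing $\ld$ multiplies the density by an increasing function of $\|\bP_Nu\|_p$, and so it decreases the probability of $\Sigma_N^c$. Hence \eqref{gp} gives $\rho_N(\Sigma_N^c)\les\cZ_N(\bar\ld_N)^{-1}\to0$.
\end{proof}

On $\Sigma_N$, the low modes are empty. The reason is that moving their mass to the high modes lowers the energy at a small cost in volume. A collapse to $\delta_0$ is also known for infinite volume limits of focusing measures \cite{Rider,TW}.

\begin{lemma}\label{LEM:empty}
Let $J=J_N\ge1$ be integers with $JM_N=O(N^\kappa)$ for some $\kappa<\frac13$. Then, for every $\eps>0$,
\[
\rho_N\big(\Sigma_N\cap\{\|\bP_Ju\|_2>\eps\}\big)\to0 .
\]
\end{lemma}

\begin{proof}
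Since $\mu(\Sigma_N)\to0$, Theorem \ref{THM:1}\,(i) allows us to assume that $\Gamma_N(\ld_N)\ge-1$. Then $\ld_N\ges M_N^{-2/d}$. We work with the marginal of $\rho_N$ on $E_N$. Its Lebesgue density is
\[
\cZ_N(\ld_N)^{-1}\ind_{\Omega_N}e^{V-T}\prod_{n=0}^N\frac{\nu_n^2}\pi,\qquad V:=V_{\ld_N}.
\]
The ball $\{\|u\|_2^2\le M_N\}$ has volume $(\pi M_N)^{N+1}/(N+1)!$. By \eqref{Zlow},
\[
\rho_N(T-V>2N\log M_N)\les M_N^{-2N}(CM_N)^{N+1}\to0 .
\]
It thus suffices to bound the probability of
\[
\mathcal A=\Sigma_N\cap\{\|\bP_Ju\|_2>\eps\}\cap\{T-V\le2N\log M_N\}.
\]
By \eqref{LN}, $V\ges M_N\bom\ges NM_N/\log^2M_N$ on $\Sigma_N$. Hence $T\le(1+o(1))V$ on $\mathcal A$. Here and below, $o(1)$ is uniform on $\mathcal A$.

For $u\in\mathcal A$, write $u^\flat=\bP_Ju$ and $u^\sharp=u-u^\flat$. Sobolev's inequality gives $\|u^\flat\|_p\les J^{1/2}\|u^\flat\|_2$. By \eqref{LN} and the assumption on $J$,
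\begin{align}\label{flat}
\frac{\|u^\flat\|_p}{\|u\|_p}\les\frac{J^{1/2}M_N}{\eps L_N}\cdot\frac{\|u^\flat\|_2^2}{M_N}=o(1)\,\frac{\|u^\flat\|_2^2}{M_N}.
\end{align}
In particular, $u^\sharp\neq0$. Define
\[
\mathcal Tu=\tfrac12u^\flat+\sqrt{1+t}\,u^\sharp,\qquad t=\frac{3\|u^\flat\|_2^2}{4\|u^\sharp\|_2^2}\ge\frac{3\eps^2}{4M_N}.
\]
The map $\mathcal T$ is injective and preserves the $L^2$-norm. For fixed $u^\flat$, it acts on $u^\sharp\in\C^{N-J}$ by a radial map $r\mapsto\sqrt{r^2+{\rm const}}$. Its Jacobian is therefore $4^{-J-1}(1+t)^{N-J-1}\ge4^{-J-1}$.

We have $\|\mathcal Tu\|_p\ge\sqrt{1+t}\,(\|u\|_p-\|u^\flat\|_p)$, and the right-hand side of \eqref{flat} is $o(\min(t,1))$. Using $(1+t)^{p/2}\ge1+\frac p2t$, we find
\[
V(\mathcal Tu)\ge\big(1+(\tfrac p2-o(1))t\big)V(u),\qquad T(\mathcal Tu)\le(1+t)T(u)\le T(u)+(1+o(1))tV(u).
\]
As $p>2$, the map $\mathcal T$ increases $V-T$ by at least $ctV(u)\ge c'\eps^2\bom$. Changing variables,
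\[
1\ge\rho_N(\mathcal T\mathcal A)\ge4^{-J-1}e^{c'\eps^2\bom}\rho_N(\mathcal A).
\]
Since $J=o(\bom)$, this proves that $\rho_N(\mathcal A)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:2}]
(i) By \eqref{Zlow} and \eqref{prob}, $\limsup\theta_N\le1$. Since different weights give different mixtures, we may pass to a further subsequence with $\theta_N\to\theta\in[0,1]$. If $\theta=1$, the claim follows from Lemma \ref{LEM:gauss}. Otherwise $\rho_N(\Sigma_N)\to1-\theta>0$. The GNS inequality gives $\|\bP_Nu\|_p^p\les N\|\bP_Nu\|_2^p$. Hence, by \eqref{LN},
\[
\|u\|_{\cH^{-s}}^2\ges N^{-s}\|\bP_Nu\|_2^2\ges N^{-s}M_NR_N^{-2}\qquad\text{on }\Sigma_N .
\]
A weakly convergent sequence is tight, so $M_N=O(N^s\log^2N)$ along the subsequence. Lemma \ref{LEM:empty} now applies for every fixed $J$. With Lemma \ref{LEM:gauss}, it shows that the law of $\bP_Ju$ under $\rho_N$ converges to its law under $\theta\mu_K+(1-\theta)\delta_0$. This identifies the limit.

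(ii) Take $J=\lfloor N^{1/4}\rfloor$. Then $JM_N=O(N^{19/60})$, and Lemma \ref{LEM:empty} applies. On $\Omega_N$,
\[
\|u\|_{\cH^{-s}}^2\le\|\bP_Ju\|_2^2+J^{-s}M_N+\|(1-\bP_N)u\|_{\cH^{-s}}^2 .
\]
The second term tends to $0$. The third has the same law under $\rho_N$ as under $\mu$, so it tends to $0$ in probability. Thus $\rho_N(\Sigma_N\cap\{\|u\|_{\cH^{-s}}>\eps\})\to0$ for every $\eps>0$, and the convergence follows from Lemma \ref{LEM:gauss}.

Finally, $\mu(\Omega_\infty)/\cZ_N(\ld)$ is continuous in $\ld$. By Theorem \ref{THM:1}, it tends to $1$ when $\Gamma_N(\ld)=-1$ and to $0$ when $\Gamma_N(\ld)=1$. The intermediate value theorem gives every $\theta\in(0,1)$.
\end{proof}

\section{Non-critical powers: the sharp threshold}

In this section, we prove Theorem \ref{THM:3}. Define
\[
b_N^*:=\max_{\om\ge0}\frac{q(\om M_N-\Psi_N(\om))}{S_N(\om)^q},
\]
and let $\ld_N^*$ be given by $b(\ld_N^*)=b_N^*$. Since $\Psi_N(\om)\le\om\sigma_N$, the maximum is positive and is attained at some $\om_N^*>0$. We first show that $\ld_N^*$ is a sharp threshold.

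Suppose that $\limsup\ld_N/\ld_N^*<1$. With $b=b(\ld_N)$, there is $\eps>0$ such that, for large $N$,
\[
\Phi_N\le-\tfrac1q(b-b_N^*)S_N^q\le-\eps S_N\ell_N^2 .
\]
Since $\ell_N(\om)\to\infty$ uniformly in $\om$, we get $\Phi_N+C_0\cE_N\le0$. Proposition \ref{PROP:up} and \eqref{small} give \eqref{L1}.

Suppose that $\liminf\ld_N/\ld_N^*>1$. Then $b_N^*\to\infty$. At the coupling $\ld_N^*$, the function $\Phi_N$ attains its maximum $0$ at $\om_N^*$. The number $W=b_N^*S_N(\om_N^*)^q$ satisfies $W\ge qK_1\om_N^*$ and $W\ges b_N^*$. Proposition \ref{PROP:low} gives, for some $\eps>0$,
\[
\log\cZ_N(\ld_N)\ge\eps W-C\log(2+W)\to\infty .
\]
Non-convergence in total variation follows as at the end of Section 3.

It remains to compare $\ld_N^*$ with $\ld_N^c$. For fixed $u$, the function $\om\mapsto\om(T(u)+\om\|u\|_2^2)^{-q}$ is maximal at $\om(u)=T(u)/((q-1)\|u\|_2^2)$. Maximizing first in $\om$ and then in $u$, we obtain
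\begin{align}\label{CN}
\max_{\om\ge0}\frac{q\om}{S_N(\om)^q}=\Big(\frac{2\mathcal C_N}p\Big)^{q-1},\qquad\mathcal C_N:=\max_{u\in E_N\setminus\{0\}}\frac{\|u\|_p^p}{T(u)\|u\|_2^{p-2}} .
\end{align}
The first maximum is attained at $\om(u_N)$, where $u_N$ is any maximizer for $\mathcal C_N$.

\smallskip\noi$\bullet$ \textbf{Case 1:} $p<p^*$.
We have $0\le\om\sigma_N-\Psi_N(\om)\les\om\log(2+\om)\les S_N(\om)^q$ by \eqref{SNbd}, because $q-\frac d2>1$. Hence
\[
b_N^*=K_N(2\mathcal C_N/p)^{q-1}+O(1),
\]
and $\mathcal C_N\uparrow C_-$ by density. If $K=\infty$, this gives $\ld_N^*/\ld_N^c\to1$. If $K<\infty$, both $\ld_N/\ld_N^*$ and $\ld_N/\ld_N^c$ tend to $0$. The theorem follows in either situation.

\smallskip\noi$\bullet$ \textbf{Case 2:} $p>p^*$.
Let $\kappa=\frac{d(p-2)}2-2>0$ and $\hbar=\nu_N^{-2}$. The substitution $u(x)=U(\nu_Nx)$ gives
\[
\nu_N^{-\kappa}\mathcal C_N=\max_{U=\Pi_{\hbar,1}U}\frac{\|U\|_p^p}{\jb{U,\cL_\hbar U}\|U\|_2^{p-2}},
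\]
with $U$ radial if $d\ge2$. Test this with $U=\Pi_{\hbar,1}\varphi$, where $\ft\varphi$ is smooth and compactly supported in the open unit ball. Lemma \ref{LEM:cut}\,(i) and density give $\liminf\nu_N^{-\kappa}\mathcal C_N\ge C_+$.

Let $U$ be a maximizer with $\|U\|_2=1$, so that $\|\nabla U\|_2\le1$. The GNS inequality gives $\|\nabla U\|_2^2\les\|U\|_p^p\les\|\nabla U\|_2^{2+\kappa}$, and hence $\|\nabla U\|_2\ges1$. By Lemma \ref{LEM:cut}\,(ii) and interpolation, the part of $U$ with frequencies $|\xi|>1+\eta$ tends to $0$ in $L^p$. By scaling,
\[
\|U\|_p^p\le(1+\eta)^\kappa C_+\|\nabla U\|_2^2+o(1)
\]
for every $\eta>0$. Thus $\nu_N^{-\kappa}\mathcal C_N\to C_+$.

The bound $\|\nabla U\|_2\ges1$ also shows that $\om(u_N)\ges N$. At this point, $\Psi_N(\om)/\om=O(1)=o(M_N)$. Since $\Psi_N\ge0$, \eqref{CN} yields
\[
b_N^*=(1+o(1))M_N\big(2C_+\nu_N^\kappa/p\big)^{q-1}.
\]
This means that $\ld_N^*/\ld_N^c\to1$, and the proof of Theorem \ref{THM:3} is complete. \qed

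\end{document}
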